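\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{\bf Sharp Soundness for Flat Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat test reads a function on a random affine subspace to check that it is a
low-degree polynomial or, more generally, a word of a lifted code. Suppose the
field has $q$ elements and the code is defined by its restrictions to subspaces
of dimension $t$. The best known analysis, due to Kaufman and Minzer, shows that
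a function at distance $\delta$ from the code is rejected with probability at
least $q^{-O(1)}\min\{1,q^t\delta\}$.

We determine the dependence on $q$. In every dimension $k>t$ the test rejects
with probability $\Theta(\min\{1,q^k\delta\})$, where the constants are
absolute. In dimension $t$ it rejects with probability
$\Omega(\min\{1/q,q^t\delta\})$, and the term $1/q$ is necessary. The proof
adapts the inductive self-correction argument of Friedl and Sudan.

As an application, we show that over large fields dimension $t+1$ suffices for
robust testing of lifted codes, where $2t$ was the best known. We also show
that dimension $t$ does not suffice.
\end{abstract}

\section{Introduction}

Let $F$ be a finite field of order $q$ and characteristic $p$. For functions
$f,g$ on a common domain, $\dist(f,g)$ is the fraction of points at which they
differ. We write $\one_S$ for the indicator of a set $S$ and $\one_x$ for that
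of a point $x$. A \emph{$k$-flat} is an affine subspace of dimension $k$.

We study the following codes, introduced in \cite{GKS}.

\begin{definition}
Let $t\ge1$. A \emph{base code} is a proper linear subspace $B$ of the functions
$F^t\to F$ that is closed under composition with every affine map $F^t\to F^t$.
For $n\ge t$, its \emph{lift} $C_n$ consists of the functions $f:F^n\to F$ with
$f\circ\pi\in B$ for every affine map $\pi:F^t\to F^n$.
\end{definition}

For a $k$-flat $A$, the condition $f|_A\in C_k$ does not depend on how $A$ is
parametrized. For any $t\le k\le n$, a function is in $C_n$ exactly when it
meets this condition on all $k$-flats. No $C_k$ contains $\one_x$, since $B$
would then contain every function. The main example is the Reed--Muller code of
total degree $d$, which is a lift with
$t=\lceil (d+1)/(q-q/p)\rceil$. This was proved in \cite{FS} for $t=1$ and in
\cite{KR} in general.

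\begin{definition}
For $t\le k\le n$, the \emph{$k$-flat test} picks a uniformly random $k$-flat
$A\subseteq F^n$ and rejects $f$ if $f|_A\notin C_k$. Its rejection probability
is $\Rej_k(f)$. The distance from $f$ to $C_n$ is $\delta(f)$.
\end{definition}

A union bound gives $\Rej_k(f)\le\min\{1,q^k\delta(f)\}$, and a long line of
work seeks a matching lower bound. The first analyses for high degree
\cite{AKKLR,JPRZ,KR} lose a factor exponential in $t$. Later work proved
\begin{equation}\label{eq:known}
\Rej_t(f)\ \ge\ c(q)\cdot\min\{1,q^t\delta(f)\}
\end{equation}
with $c(q)>0$ depending on the field alone. This was done for binary
Reed--Muller codes in \cite{BKSSZ}, for all Reed--Muller codes in \cite{HSS},
and for all lifted codes in \cite{HRS}. In the last two papers $1/c(q)$ is of
tower type. Kaufman and Minzer \cite{KM} used global hypercontractivity to
obtain $c(q)=q^{-O(1)}$, which is the bound still in use \cite{KMZ}. All these
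results can be put in one form.

\medskip\noindent{\bf Informal Statement:} {\em If $\Rej_k(f)=\eps$ is below a
threshold $\eps_0$, then $\delta(f)\le2\eps/q^k$.}\medskip

The open problem is how $\eps_0$ must depend on $q$. We solve it, up to an
absolute constant, for every $k$.

\subsection{Recognizing a single error}

Changing a codeword on $F^{t+1}$ at one point spoils exactly a $1/q$ fraction of
the hyperplanes. It is known that no non-codeword spoils fewer \cite{HSS,KM}.
Our first step shows that nothing else comes close.

\begin{lemma}\label{lem:gap}
Let $g:F^{t+1}\to F$ with $g\notin C_{t+1}$. If $g-v\one_x\in C_{t+1}$ for some
point $x$ and some $v\in F$, then $\Rej_t(g)=1/q$. Otherwise
$\Rej_t(g)\ge 2(q-1)/q^2$.
\end{lemma}

The proof, in Section~\ref{sec:exact}, reduces the lemma to a known gap in the
weights of a code from finite geometry.

\subsection{Removing the field size}

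Our main result is the Informal Statement for $k=t+1$, with a threshold that
depends on nothing.

\begin{theorem}\label{thm:main}
Let $q\ge3$ and $n\ge t+1$. For every base code and every $f:F^n\to F$, if
$\Rej_{t+1}(f)=\eps\le1/32$ then $\delta(f)\le2\eps/q^{t+1}$.
\end{theorem}

The other dimensions follow from this one.

\begin{theorem}\label{thm:all}
There is an absolute constant $c>0$ such that for every field, every base code,
all $n\ge k\ge t+1$ and every $f:F^n\to F$,
\[
\Rej_k(f)\ge c\cdot\min\{1,\,q^k\delta(f)\}
\qquad\text{and}\qquad
\Rej_t(f)\ge c\cdot\min\{1/q,\,q^t\delta(f)\}.
\]
For $q\ge3$ one may take $c=1/33$, and the $k$-flat test accepts with
probability at most $\max\{32\,q^{t+1-k},\ 2/(q^k\delta(f))\}$.
\end{theorem}

\noindent{\bf Remark.} The first bound matches the union bound for every code
and every function. The second is also tight: Section~\ref{sec:exact} gives, for
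all $q$ and $t$, an example with $q^t\delta(f)\ge1$ and $\Rej_t(f)\le2/(q-1)$.
So the best $c(q)$ in (\ref{eq:known}) is $\Theta(1/q)$. The bound of \cite{KM},
with Lemmas~\ref{lem:close} and~\ref{lem:odds} below, gives an absolute constant
once $k-t$ exceeds their unspecified exponent. Theorem~\ref{thm:all} shows that
one extra dimension is enough, and the example shows that it is needed.

\subsection{An Application}

Proof composition asks more of a test than frequent rejection. The part of the
function that the test reads should be far from every accepting view.

\begin{definition}
Let $\rho_k(f)$ be the expected distance from $f|_A$ to $C_k$, for a random
$k$-flat $A$. The $k$-flat test is \emph{$\alpha$-robust} if
$\rho_k(f)\ge\alpha\,\delta(f)$ for all $f$.
\end{definition}

Let $\Delta$ be the relative distance of $B\neq\{0\}$. Guo, Haramaty and Sudan
\cite{GHS} proved that the $2t$-flat test is $\mathrm{poly}(\Delta)$-robust, and
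\cite{DHKR} improved the polynomial for flats of larger dimension. These tests
read at least the square of the number $q^t$ of points in a defining constraint.
It was left open whether this is necessary, and whether the $t$-flat test is
itself robust. Over large fields, the answer to both questions is no.

\begin{theorem}\label{thm:robust}
If $q\ge10^8/\Delta^4$ and $n\ge t+1$, then every $f:F^n\to F$ satisfies
$\rho_{t+1}(f)\ge\min\{\delta(f)/3,\ \Delta^2/1600\}$.
\end{theorem}

\begin{theorem}\label{thm:notrobust}
Let $q\ge8$ be a power of $2$, and let $B$ consist of the univariate polynomials
of degree at most $q/2$, so that $t=1$ and $\Delta=1/2$. There is an
$f:F^2\to F$ with $\delta(f)\ge1/4$ and $\rho_1(f)\le1/q$.
\end{theorem}

\section{Characterizing Single Errors}\label{sec:exact}

Put $[a]=(q^a-1)/(q-1)$. The space $F^{t+1}$ has $q[t+1]$ affine hyperplanes,
and $[t+1]$ of them pass through any given point. Call a hyperplane $H$
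\emph{bad} for $g$ if $g|_H\notin B$.

\begin{theorem}\label{thm:exact}
If fewer than $2q^t$ hyperplanes are bad for $g:F^{t+1}\to F$, then
$g-v\one_x\in C_{t+1}$ for some $x\in F^{t+1}$ and $v\in F$.
\end{theorem}

Lemma~\ref{lem:gap} follows. If $g-v\one_x\in C_{t+1}$ with $v\ne0$, the bad
hyperplanes are exactly those through $x$. If there is no such pair $(x,v)$,
then $\Rej_t(g)\ge2q^t/(q[t+1])\ge2(q-1)/q^2$.

\medskip\noindent{\bf Remark.} One example shows that Theorems~\ref{thm:all}
and~\ref{thm:exact} are tight. Let $B$ consist of the functions whose values sum
to zero. For prime $q$, its lift is the Reed--Muller code of degree $t(q-1)-1$.
For $n\ge t+1$ let $f=\one_V-\one_{V'}$, where
\[
V=\{x_1=\dots=x_{t-1}=x_t=0\},\qquad V'=\{x_1=\dots=x_{t-1}=x_{t+1}=0\}.
\]
A $t$-flat meets $V$ in one point or in a multiple of $q$ points, and likewise
$V'$. So it is rejected exactly when it meets one of them, but not both, in a
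single point. A random $t$-flat meets $V$ in a single point with probability at
least $\prod_{i\le t}(1-q^{-i})\ge1-1/(q-1)$, and the same holds for $V'$. Hence
$\Rej_t(f)\le2/(q-1)$. However, every translate of the span of the first $t$
coordinate vectors is rejected. These translates partition $F^n$, so
$\delta(f)\ge q^{-t}$. When $n=t+1$, exactly $2q^t$ hyperplanes are bad.
\medskip

The proof of Theorem~\ref{thm:exact} uses two lemmas. The first combines the
classical description of the minimum-weight words of the code of hyperplanes
with the determination of its second weight by Polverino and Zullo.

\begin{lemma}[\cite{PZ}]\label{lem:PZ}
Let $m\ge2$. Suppose an $F_p$-linear combination of indicators of hyperplanes of
the projective space $PG(m,q)$ is nonzero at fewer than $2q^{m-1}$ points. Then
it is a scalar multiple of the indicator of one hyperplane.
\end{lemma}

Let $B^\perp$ be the dual of $B$ under $\langle b,h\rangle=\sum_z b(z)h(z)$.

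\begin{lemma}\label{lem:dual}
$B^\perp$ is closed under composition with every affine map $F^t\to F^t$.
\end{lemma}

\begin{proof}
This is clear for invertible maps. Every affine map is a product of invertible
maps and copies of $M(x,y)=(0,y)$, where $x\in F$ and $y\in F^{t-1}$. So it
suffices to treat $M$. Take $b\in B$ and put $S(y)=\sum_x b(x,y)$. The functions
\[
\sum_{a\in F}b(x+a,y)=S(y)\qquad\text{and}\qquad
\sum_{a\in F}b(ax,y)=\one_{x\ne0}\,S(y)
\]
belong to $B$. So does their difference $b'(x,y)=\one_{x=0}\,S(y)$. For
$h\in B^\perp$ we get $\langle b,h\circ M\rangle=\langle b',h\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $D$ be the set of functions $h\circ\pi$, where $h\in B^\perp$ and
$\pi:F^{t+1}\to F^t$ is affine. For $u\in D$ and a hyperplane $H$, define
\[
\Phi_u(H)=\sum_{y\in H}g(y)u(y).
\]
By Lemma~\ref{lem:dual}, $u|_H\in B^\perp$. Conversely, every word of $B^\perp$
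on $H$ is the restriction of some $u\in D$. Therefore
\begin{equation}\label{eq:bad}
H\text{ is bad}\iff\Phi_u(H)\ne0\text{ for some }u\in D.
\end{equation}
If no hyperplane is bad we take $v=0$, so assume that some hyperplane is bad.

The nonzero affine forms on $F^{t+1}$, up to scalars, are the points of a
projective space $P=PG(t+1,q)$. These points are the hyperplanes of $F^{t+1}$,
together with one point $\infty$ given by the constant form. For $y\in F^{t+1}$,
the forms vanishing at $y$ make up a hyperplane $P_y$ of $P$. The $P_y$ are
exactly the hyperplanes of $P$ that miss $\infty$. If we set $\Phi_u(\infty)=0$,
then
\[
\Phi_u=\sum_y g(y)u(y)\,\one_{P_y}.
\]
Expand the values of $\Phi_u$ in a basis of $F$ over $F_p$. Each coordinate is
an $F_p$-linear combination of indicators of hyperplanes of $P$. By
(\ref{eq:bad}) it is nonzero at fewer than $2q^t$ points. By Lemma~\ref{lem:PZ},
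and because it vanishes at $\infty$, it is a multiple of some $\one_{P_x}$.
Two different hyperplanes of $P$ cover $2[t+1]-[t]>2q^t$ points. So the same $x$
serves for all coordinates and all $u$, and there are scalars $c(u)$ with
\[
\Phi_u=c(u)\,\one_{P_x}\qquad\text{for all }u\in D.
\]

It remains to compute $c(u)$. We have $c(u)=\Phi_u(H)$ for every hyperplane $H$
through $x$. Hence $c(u)=c(u')$ whenever $u,u'\in D$ agree on such a hyperplane.
Write $u=h\circ\pi$ with $\pi=(\pi_1,\dots,\pi_t)$, and replace the $\pi_i$, one
at a time, by the constants $\pi_i(x)$. The $i$th replacement changes nothing on
$\{y:\pi_i(y)=\pi_i(x)\}$. This set contains a hyperplane through $x$, so $c$ is
unchanged. After $t$ steps we reach the constant function with value $u(x)$.

Fix a hyperplane $H_0$ through $x$ and let $v=\sum_{y\in H_0}g(y)$. We have
shown that $c(u)=v\,u(x)$ for all $u\in D$. Replacing $g$ by $g-v\one_x$
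subtracts $v\,u(x)\one_{P_x}$ from $\Phi_u$, and so makes every $\Phi_u$ zero.
By (\ref{eq:bad}), $g-v\one_x\in C_{t+1}$.
\end{proof}

\section{Soundness of the Flat Test}\label{sec:sound}

We now prove Theorems~\ref{thm:main} and~\ref{thm:all}. The plan comes from the
analysis of the lines test by Friedl and Sudan \cite{FS}. They do not show
directly that the corrected function is a codeword. They show only that it is
rejected less often, by a second moment argument on a random object of one more
dimension. Induction then places the function fairly close to the code, and a
direct argument for close functions recovers the factor $2$, so that no loss
accumulates.

Two further ideas are from \cite{KM}: comparing the fraction $1/q$ of bad
hyperplanes with the expansion of the graph of flats, and correcting one point
at a time. That paper finds the point through global hypercontractivity, which
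costs powers of $q$. We find it through Lemma~\ref{lem:gap} and a count of
collisions.

We first record some standard estimates.

\begin{fact}\label{fact:points}
Let $S\subseteq F^n$ have $m$ points, and let $Z=|S\cap A|$ for a random
$k$-flat $A$. Then $\E Z=mq^{k-n}$ and $\E Z(Z-1)\le m(m-1)q^{2(k-n)}$. In
particular:
\begin{enumerate}
\item[(a)] if $S$ has density $e$, its density in $A$ has mean $e$ and variance
at most $e/q^k$;
\item[(b)] a random hyperplane meets $S$ with probability at least $m/(q+m-1)$.
\end{enumerate}
\end{fact}

Indeed, a $k$-flat through one point contains a given second point with
probability $(q^k-1)/(q^n-1)\le q^{k-n}$. Part (b) is the inequality
$\Pr[Z>0]\ge(\E Z)^2/\E Z^2$.

\begin{lemma}[\cite{BKSSZ,HSS}]\label{lem:close}
If $\mu=q^k\delta(f)$, then $\Rej_k(f)\ge\mu(1-\mu)$.
\end{lemma}

\begin{proof}
Let $S$ be the set on which $f$ differs from a nearest codeword. The test
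rejects when $Z=1$, and $\Pr[Z=1]\ge\E Z-\E Z(Z-1)\ge\mu-\mu^2$.
\end{proof}

The next bound is also known. We prove it because we need the exact constant.

\begin{lemma}\label{lem:var}
Let $j<n$ and let $\varphi$ be a real function on the $j$-flats of $F^n$. For a
$(j+1)$-flat $A$, let $\bar\varphi(A)$ be the average of $\varphi$ over the
$j$-flats in $A$. Then $\Var\,\bar\varphi\le\Var\,\varphi/q$. The same holds if
all flats are required to contain a fixed point.
\end{lemma}

\begin{proof}
Start with the linear subspaces of dimension $a$ in a space of larger dimension.
Let $M_a^+$ be the walk that moves to a random superspace of dimension $a+1$ and
back. Let $M_a^-$ be the walk through a random subspace of dimension $a-1$. Let
$\lambda_a$ be the norm of $M_a^+$ on functions of mean zero, with
$\lambda_0=0$. This is the best factor in the variance inequality for linear
subspaces. It is also the norm of $M_{a+1}^-$ on functions of mean zero, since
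the two walks have the forms $T^*T$ and $TT^*$.

Each of $M_a^\pm$ either stays put or moves to a uniformly random subspace that
meets the current one in dimension $a-1$. The walk $M_a^+$ moves with
probability $q[a]/[a+1]$, and $M_a^-$ moves with probability at most $1$. Hence
\[
1-\lambda_a\ge\frac{q[a]}{[a+1]}\,(1-\lambda_{a-1}).
\]
By induction $1-\lambda_a\ge q^a/[a+1]$, that is, $\lambda_a\le[a]/[a+1]\le1/q$.
This proves the statement for flats through a fixed point.

For the first statement, assume $\E\varphi=0$ and put $a=j+1$. Identify $F^n$
with $\{x_0=1\}\subseteq F^{n+1}$. Flats then correspond to the linear subspaces
not contained in $\{x_0=0\}$, which we call \emph{finite}. Extend $\varphi$ by
zero to the other subspaces of dimension $a$. A subspace of dimension $a+1$ is
finite with some probability $r$. In that case a fraction $\beta=q[a]/[a+1]$ of
its subspaces of dimension $a$ are finite, and otherwise none are. The linear
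case gives $r\beta^2\,\E\bar\varphi^2\le\lambda_a\,r\beta\,\E\varphi^2$, and
$\lambda_a/\beta\le1/q$.
\end{proof}

For the indicator of a set of density $\sigma$, the lemma reads
\begin{equation}\label{eq:second}
\E\bar\varphi^2\le\sigma^2+\sigma(1-\sigma)/q.
\end{equation}
Let $O_j=\Rej_j(f)/(1-\Rej_j(f))\in[0,\infty]$ be the odds of rejection.

\begin{lemma}\label{lem:odds}
$O_{j+1}\ge q\,O_j$ for $t\le j<n$.
\end{lemma}

\begin{proof}
Let $\varphi$ indicate the rejected $j$-flats, let $\sigma=\Rej_j(f)$, and let
$\tau=\Rej_{j+1}(f)$. We may assume $\sigma>0$. The function $\bar\varphi$
vanishes on accepted $(j+1)$-flats, so $\sigma^2\le\tau\,\E\bar\varphi^2$ by
Cauchy--Schwarz. Now (\ref{eq:second}) gives
$q\sigma(1-\tau)\le\tau(1-\sigma)$.
\end{proof}

The following is our main lemma.

\begin{lemma}\label{lem:main}
Let $q\ge3$ and $0<\Rej_{t+1}(f)\le1/32$. Then there are $x\in F^n$ and $v\in F$
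with $\Rej_{t+1}(f-v\one_x)<\Rej_{t+1}(f)$.
\end{lemma}

Its proof occupies Section~\ref{sec:mainlemma}. Both theorems follow quickly
from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=t+1$. For fixed $n$ the number $\eps=\Rej_k(f)$ takes finitely many
values, and we induct on it. If $\eps=0$ then $f\in C_n$. Otherwise $n>k$, since
$\eps$ is $0$ or $1$ when $n=k$. Let $f'=f-v\one_x$ be given by
Lemma~\ref{lem:main}. By induction $q^k\delta(f')\le2\eps\le1/16$. Thus
$\mu=q^k\delta(f)$ satisfies
\[
\mu\le\tfrac1{16}+q^{k-n}\le\tfrac1{16}+\tfrac13<\tfrac12 .
\]
Lemma~\ref{lem:close} now gives $\eps\ge\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $\delta=\delta(f)$ and let $q\ge3$. Theorem~\ref{thm:main} gives
$\Rej_{t+1}(f)\ge\min\{1/32,\,q^{t+1}\delta/2\}$. By Lemma~\ref{lem:odds},
\[
O_k\ge\min\{q^{k-t-1}/32,\ q^k\delta/2\}.
\]
The $k$-flat test rejects with probability $O_k/(1+O_k)$ and accepts with
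probability at most $1/O_k$. This yields both claims about it. By
Lemma~\ref{lem:gap}, $\Rej_t(f)\ge\Rej_{t+1}(f)/q$, which yields the bound for
$t$-flats.

For $q=2$ we use (\ref{eq:known}), proved in \cite{BKSSZ,HRS}, where $c(2)$ is
an absolute constant. It contains the bound for $t$-flats, and
Lemma~\ref{lem:odds} turns it into $O_k\ge c(2)\min\{1,2^k\delta\}$.
\end{proof}

\subsection{Proof of Main Lemma}\label{sec:mainlemma}

Let $k=t+1$ and $\eps=\Rej_k(f)$. As noted above, $n>k$.

Give a $k$-flat $A$ the \emph{label} $(x,v)$ if $x\in A$, $v\ne0$ and
$(f-v\one_x)|_A\in C_k$. A labelled flat is rejected. Its label is unique,
because its bad hyperplanes determine $x$, and $\one_x\notin C_k$ then
determines $v$. Let $\eta$ be the fraction of rejected $k$-flats that have no
label. We first show that $\eta$ is small.

\begin{claim}\label{claim:eta}
$\eta\le3\eps/(1-\eps)$.
\end{claim}

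\begin{proof}
Choose a random $t$-flat by first choosing a $k$-flat. Since $2(q-1)/q\ge4/3$,
Lemma~\ref{lem:gap} gives
\[
q\,\Rej_t(f)\ge(1-\eta)\eps+\tfrac43\eta\eps=(1+\eta/3)\,\eps.
\]
Lemma~\ref{lem:odds} gives $q\,\Rej_t(f)\le\eps/(1-\eps)$. Compare the two
bounds.
\end{proof}

Now pick a random $(k+1)$-flat $W$ and two independent random hyperplanes $A,A'$
of $W$. Let $\kappa$ be the probability that both are labelled and that their
labels are equal. We bound $\kappa$ from both sides.

\begin{claim}\label{claim:lower}
$q\kappa\ge\eps\,(1-\eps-3\eta)$.
\end{claim}

\begin{proof}
Fix $W$. Let $\eps_W$ and $s_W$ be the fractions of its hyperplanes that are
rejected and labelled, respectively. Let $m$ be the number of different labels
among them, and let $\kappa_W$ be the value of $\kappa$ conditioned on $W$.

Suppose $A\subseteq W$ has label $(x,v)$, and let $A'$ be another hyperplane of
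$W$ through $x$. Then $U=A\cap A'$ is a $t$-flat containing $x$, and
$(f-v\one_x)|_U\in B$. Since $\one_x\notin B$, this has two consequences. First,
$f|_U\notin B$, so $A'$ is rejected. Second, if $A'$ has a label $(x,v')$ then
$v'=v$.

So the $m$ labels name $m$ different points, and every hyperplane of $W$ through
one of these points is rejected. By Fact~\ref{fact:points}(b),
$\eps_W\ge m/(q+m-1)$. For $m\ge1$ this says that
$(q-1)/m\ge(1-\eps_W)/\eps_W$. By Cauchy--Schwarz $\kappa_W\ge s_W^2/m$, and
therefore
\[
(q-1)\kappa_W\ \ge\ \frac{s_W^2}{\eps_W}-s_W^2\ \ge\ 2s_W-\eps_W-\eps_W^2 .
\]
The outer inequality is also true when $m=0$, since then $s_W=0$.

Average over $W$. We have $\E s_W=(1-\eta)\eps$ and $\E\eps_W=\eps$, while
(\ref{eq:second}) gives $\E\eps_W^2\le\eps^2+\eps(1-\eps)/q$. Hence
\[
(q-1)\kappa\ge\eps\,\bigl((1-\eps)(1-1/q)-2\eta\bigr).
\]
Multiply by $q/(q-1)$, which is at most $3/2$.
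\end{proof}

Let $\sigma(x,v)$ be the fraction of the $k$-flats through $x$ that have label
$(x,v)$.

\begin{claim}\label{claim:upper}
If $\sigma(x,v)\le1/2$ for all $(x,v)$, then $q\kappa\le2\eps/3$.
\end{claim}

\begin{proof}
Both $A$ and $A'$ contain a given point $x$ with probability
$q^{k+1-n}q^{-2}$. Conditioned on this event, $W$ is a random $(k+1)$-flat
through $x$, and $A,A'$ are independent random hyperplanes of $W$ through $x$.
Apply (\ref{eq:second}) to flats through $x$ and sum over the labels:
\[
q\kappa\le\sum_{x,v}q^{k-n}\sigma(x,v)
\Bigl(\sigma(x,v)+\frac{1-\sigma(x,v)}{q}\Bigr).
\]
The last factor is at most $1/2+1/6$. Also, $\sum_{x,v}q^{k-n}\sigma(x,v)$ is
the probability that a random $k$-flat is labelled, which is at most $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Since $\eps\le1/32$, Claim~\ref{claim:eta} gives $\eta\le3/31$. By
Claim~\ref{claim:lower}, $q\kappa\ge\eps(1-1/32-9/31)>2\eps/3$. By
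Claim~\ref{claim:upper}, some label has $\sigma(x,v)>1/2$. More than half of the
$k$-flats through $x$ then reject $f$, and fewer than half reject $f-v\one_x$.
On all other flats the two functions agree.
\end{proof}

\section{Robustness of the Flat Test}\label{sec:robust}

For Theorem~\ref{thm:robust} we use the induction of \cite{FS} once more, now
with their plurality corrector. Theorem~\ref{thm:main} takes the place of the
bivariate test in their proof.

Assume $q\ge10^8/\Delta^4$, and put $k=t+1$ and $\theta=\Delta^2/800$. For each
$k$-flat $A$ fix a codeword $g_A\in C_k$ nearest to $f|_A$, and let
$e_A=\dist(f|_A,g_A)$. For a $(k+1)$-flat $W$, let $\rho_W$ be the average of
$e_A$ over its hyperplanes.

The code $C_k$ has relative distance at least $\Delta-q^{-t}\ge\Delta/2$. To see
this, take a point at which a codeword is nonzero and average over the $t$-flats
through it.

The first half of the next proof is the transitivity argument of Raz and Safra
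\cite{RS}.

\begin{lemma}\label{lem:local}
If $\rho_W\le\theta$, there is a codeword $g_W\in C_{k+1}$ on $W$ such that
$g_A=g_W|_A$ for all but a $128\rho_W/(q\Delta^2)$ fraction of the hyperplanes
$A$ of $W$.
\end{lemma}

\begin{proof}
Call $A$ \emph{near} if $e_A\le\Delta/8$. At most a $\Delta/100$ fraction of the
hyperplanes are not near. Two near hyperplanes $A,A'$ \emph{conflict} if $g_A$
and $g_{A'}$ differ somewhere on $A\cap A'$. In that case $A\cap A'$ is a
$t$-flat, and they differ on at least a $\Delta$ fraction of it. So one of them
differs from $f$ on at least a $\Delta/2$ fraction of it.

For fixed $A$ and random $A'$, the intersection is uniform among the $t$-flats
of $A$ whenever it is a $t$-flat. By Fact~\ref{fact:points}(a) and Chebyshev's
inequality, a random pair conflicts with probability at most $2/(q\Delta)$.

Call $A$ \emph{reliable} if it is near and conflicts with at most a $\Delta/8$
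fraction of the hyperplanes. The fraction that are not reliable is at most
\[
\Delta/100+16/(q\Delta^2)\le\Delta/50 .
\]
Two reliable hyperplanes $A,A'$ cannot conflict. If they did, $g_A$ and $g_{A'}$
would differ on at least $\Delta q$ points. By Fact~\ref{fact:points}(b), at
least a $\Delta/2$ fraction of the hyperplanes would contain such a point. Each
of those is not near, or conflicts with $A$, or conflicts with $A'$. This
accounts for a fraction of at most $\Delta/100+\Delta/4$, a contradiction.

Hence some function $g$ on $W$ agrees with $g_A$ on every reliable $A$. It
satisfies $\Rej_k(g)\le1/50$. By Theorem~\ref{thm:main} there is
$g_W\in C_{k+1}$ with $\dist(g,g_W)\le1/q$. Put $e=\dist(f|_W,g_W)$. Averaging
over hyperplanes gives $\dist(f|_W,g)\le\rho_W+\Delta/50$, so $e\le\Delta/8$.

Let $\gamma$ be the fraction of hyperplanes with $g_A\ne g_W|_A$. On each of
them $\dist(f|_A,g_W|_A)\ge\Delta/4$, by the distance of $C_k$.
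Fact~\ref{fact:points}(a) and Chebyshev's inequality give
$\gamma\le64e/(q\Delta^2)\le e/2$. Averaging over hyperplanes again gives
$e\le\rho_W+\gamma$. Thus $e\le2\rho_W$, and the bound on $\gamma$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Write $\rho=\rho_k(f)$. We prove by induction on $\rho$ that $\rho\le\theta/2$
implies $\delta(f)\le3\rho$. This is clear if $\rho=0$ or $n=k$, so assume
neither holds. Let $\Corr(x)$ be a most frequent value of $g_A(x)$ over the
$k$-flats $A$ through $x$, and let $\sigma_x$ be its frequency.

Pick a random point $x$, a random $(k+1)$-flat $W$ through $x$, and independent
random hyperplanes $A,A'$ of $W$ through $x$. Let
$\xi=\Pr[g_A(x)\ne g_{A'}(x)]$. Each of $(W,A)$ and $(W,A')$ is a uniformly
random incident pair. By Lemma~\ref{lem:var}, $\rho_W$ has mean $\rho$ and
variance at most $\rho/q$. Chebyshev's inequality and Lemma~\ref{lem:local} give
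\[
\xi\le\Pr[\rho_W>\theta]+\frac{256\rho}{q\Delta^2}
\le\frac{4\rho}{q\theta^2}+\frac{256\rho}{q\Delta^2}\le\frac\rho4 .
\]

Now fix $x$. Apply (\ref{eq:second}), for flats through $x$, to each set
$\{A:g_A(x)=v\}$, and sum over $v$. This shows that $g_A(x)=g_{A'}(x)$ with
probability at most $\sigma_x+(1-\sigma_x)/q$. Hence
$\xi\ge\E(1-\sigma_x)/2$, and so
\[
\Pr_{A,\;x\in A}[\,g_A(x)\ne\Corr(x)\,]=\E(1-\sigma_x)\le\rho/2 .
\]
It follows that $\rho_k(\Corr)\le\rho/2$ and $\dist(f,\Corr)\le3\rho/2$. By
induction $\delta(\Corr)\le3\rho/2$, and therefore $\delta(f)\le3\rho$.
\end{proof}

Friedl and Sudan observed that in characteristic $2$ the function $(xy)^{q/2}$
has degree at most $q/2$ on every line. Our counterexample is its image under a
projective map that brings the line at infinity into the plane.

\begin{proof}[Proof of Theorem~\ref{thm:notrobust}]
Let $f(x,y)=x^{q/2}y^{q/2-1}$, which equals $(x/y)^{q/2}$ when $y\ne0$. On a
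line where $y$ is constant, $f$ has degree at most $q/2$. On the line $x=ay+b$
it equals $a^{q/2}+b^{q/2}y^{q/2-1}$, except possibly at $y=0$. So
$\rho_1(f)\le1/q$.

Let $g\in C_2$. On the line $x=ay$, the function $f$ takes the constant value
$a^{q/2}$ away from the origin. The map $a\mapsto a^{q/2}$ is a bijection, so
$g(0,0)\ne a^{q/2}$ for $q-1$ values of $a$. On each of those lines
$g-a^{q/2}$ is a nonzero polynomial of degree at most $q/2$. It is therefore
nonzero at no fewer than $q/2-1$ points other than the origin. Hence
$\dist(f,g)\ge(q-1)(q/2-1)/q^2\ge1/4$.
\end{proof}

\section{Conclusions}

Repeating the $(t+1)$-flat test $O(1+1/(q^{t+1}\delta))$ times gives the
following consequence of Theorem~\ref{thm:all}.

\begin{theorem}
Let $t=\lceil(d+1)/(q-q/p)\rceil$. There is a tester that makes
$O(q^{t+1}+1/\delta)$ queries, always accepts polynomials of total degree at
most $d$, and rejects with probability at least $2/3$ every function at distance
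at least $\delta$ from them. The implied constant is absolute.
\end{theorem}

Two questions remain.
\begin{enumerate}
\item Is the $(t+1)$-flat test $\mathrm{poly}(\Delta)$-robust over every field?
Theorem~\ref{thm:robust} says nothing when $q<10^8/\Delta^4$.
\item Over non-prime fields and for large $d$, the tester of Minzer and Zheng
\cite{MZ} saves queries by reading only part of a flat. What is the true
dependence of its soundness on $q$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKKLR} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn and D.~Ron.
Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and
D.~Zuckerman. Optimal testing of Reed--Muller codes. \emph{FOCS}, 2010.

\bibitem{DHKR} I.~Dinur, P.~Harsha, T.~Kaufman and N.~Ron-Zewi. From local to
robust testing via agreement testing. \emph{ITCS}, 2019.

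\bibitem{FS} K.~Friedl and M.~Sudan. Some improvements to total degree tests.
\emph{ISTCS}, 1995. Corrected version on arXiv, 2013.

\bibitem{GHS} A.~Guo, E.~Haramaty and M.~Sudan. Robust testing of lifted codes
with applications to low-degree testing. \emph{FOCS}, 2015.

\bibitem{GKS} A.~Guo, S.~Kopparty and M.~Sudan. New affine-invariant codes from
lifting. \emph{ITCS}, 2013.

\bibitem{HRS} E.~Haramaty, N.~Ron-Zewi and M.~Sudan. Absolutely sound testing of
lifted codes. \emph{Theory of Computing} 11, 2015.

\bibitem{HSS} E.~Haramaty, A.~Shpilka and M.~Sudan. Optimal testing of
multivariate polynomials over small prime fields. \emph{SIAM J. Comput.} 42,
2013.

\bibitem{JPRZ} C.~Jutla, A.~Patthak, A.~Rudra and D.~Zuckerman. Testing
low-degree polynomials over prime fields. \emph{Random Structures and
Algorithms} 35, 2009.

\bibitem{KM} T.~Kaufman and D.~Minzer. Improved optimal testing results from
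global hypercontractivity. \emph{FOCS}, 2022.

\bibitem{KR} T.~Kaufman and D.~Ron. Testing polynomials over general fields.
\emph{SIAM J. Comput.} 36, 2006.

\bibitem{KMZ} E.~Kelman, U.~Meir and K.~Z.~Zheng. Optimal testing of
Reed--Muller codes with an online adversary. arXiv:2605.22813, 2026.

\bibitem{MZ} D.~Minzer and K.~Z.~Zheng. Optimal testing of generalized
Reed--Muller codes in fewer queries. \emph{FOCS}, 2023.

\bibitem{PZ} O.~Polverino and F.~Zullo. Codes arising from incidence matrices of
points and hyperplanes in $PG(n,q)$. \emph{J. Combin. Theory Ser. A} 158, 2018.

\bibitem{RS} R.~Raz and S.~Safra. A sub-constant error-probability low-degree
test, and a sub-constant error-probability PCP characterization of NP.
\emph{STOC}, 1997.

\end{thebibliography}

\end{document}
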